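\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\N}{\mathbb{Z}^+}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\doa}{\operatorname{doa}}

\title{Generalized Fibonacci numbers are not 3-accessible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $D$ be a set of positive integers. An increasing sequence of integers is a \emph{$D$-diffsequence} if all of its consecutive differences belong to $D$. We say that $D$ is \emph{$r$-accessible} if there are monochromatic $D$-diffsequences of every length however $\N$ is colored with $r$ colors. The largest such $r$ is the \emph{degree of accessibility} $\doa(D)$.

Landman and Robertson \cite{LR} proved that the set $F=\{1,2,3,5,8,\dots\}$ of Fibonacci numbers is 2-accessible. The upper bound $\doa(F)\le5$ of Ardal, Gunderson, Jungi\'c, Landman, and Williamson \cite{Ardal} was lowered to 3 by Wesley \cite{W25}, and Quester \cite{Quester} found another proof of that bound. Very recently, Wesley \cite{W26} showed that $\doa(F)=2$. His theorem states that some 3-coloring avoids monochromatic 19-term $F$-diffsequences, and the coloring was found with a SAT solver. He asked for the smallest number that can replace 19, and suggested that his methods could apply to other recurrences. One of these is the set $L=\{2,1,3,4,7,\dots\}$ of Lucas numbers, for which the known upper bound is $\doa(L)\le3$ \cite{W25}.

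This note strengthens Wesley's theorem in both directions. First, we replace 19 by 12, with a proof that can be checked without a computer.

\begin{theorem}\label{ThmF}
There is a 3-coloring of $\N$ with no monochromatic 12-term $F$-diffsequence.
\end{theorem}

Second, we determine the degree of accessibility for every choice of positive initial values.

\begin{theorem}\label{ThmGeneral}
There is an absolute constant $K$ with the following property. Let $D=\{g_n:n\ge0\}$, where $g_0,g_1\in\N$ and $g_{n+2}=g_{n+1}+g_n$. Then some 3-coloring of $\N$ has no monochromatic $K$-term $D$-diffsequence, and $\doa(D)=2$. In particular, $\doa(L)=2$.
\end{theorem}

We do not know whether 12 is best possible. For four colors, we can find the exact answer. Monochromatic 2-term $F$-diffsequences are then unavoidable \cite{Ardal}, while 4-term ones can be avoided \cite{W25,Quester}. The remaining case is the first half of a conjecture in \cite{W25}.

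\begin{theorem}\label{ThmFour}
There is a 4-coloring of $\N$ with no monochromatic 3-term $F$-diffsequence.
\end{theorem}

Our 3-colorings are codings of rotations of the circle $\R/29\Z$. The modulus 29, the orbit of period 7 used below, and the rotation used for $F$ all come from \cite{W26}. The new ingredient is a six-parameter family of partitions of the circle, modeled on the coloring in \cite{W26}, whose monochromatic steps can be described completely.

\section{Proof of Theorem \ref{ThmF}}\label{SecF}

Write $\phi=\frac{1+\sqrt5}{2}$ and $\psi=-1/\phi$, and let $B$ be the cyclic sequence
\[
B=(5,\ 4,\ 9,\ 13,\ -7,\ 6,\ -1).
\]
Modulo 29, each entry is $-5$ times the previous one. Since $(-5)^2\equiv-5+1$, the sequence $B$ satisfies the Fibonacci recurrence modulo 29. We state our lemmas generally enough to reuse them in Section \ref{SecGeneral}. The first extends the recurrence lemma of \cite{W26}.

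\begin{lemma}\label{LemRot}
Let $(g_n)$ be as in Theorem \ref{ThmGeneral}, with $\gcd(g_0,g_1)=1$. Let $b_0,b_1,\dots$ run cyclically through $B$, starting anywhere. Let $m$ be an integer with $m\equiv-b_0(5g_0+g_1)\pmod{29}$, and put
\[
\varepsilon=\frac{m}{g_1+g_0/\phi},\qquad s_n=b_n+\varepsilon\psi^n.
\]
Then there is a real $\beta$ such that $\beta g_n\equiv s_n\pmod{29}$ for all $n\ge0$.
\end{lemma}

\begin{proof}
We have $g_0b_1-g_1b_0\equiv m\pmod{29}$. As $g_0$ and $g_1$ are coprime, there are integers $r_0\equiv b_0$ and $r_1\equiv b_1\pmod{29}$ with $g_0r_1-g_1r_0=m$. Extend $(r_n)$ by the Fibonacci recurrence, so that $r_n\equiv b_n$ for all $n$. Set $\beta=(r_0+\varepsilon)/g_0$. Then $\beta g_0-r_0=\varepsilon$ and $\beta g_1-r_1=(g_1\varepsilon-m)/g_0=\varepsilon\psi$. The sequences $\beta g_n-r_n$ and $\varepsilon\psi^n$ satisfy the same recurrence, so they are equal.
\end{proof}

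Given $0<x_1<x_2<x_3<x_4\le x_5<x_6<14.5$, define open arcs in $\R/29\Z$ by
\begin{gather*}
A_1=(x_1,x_2),\quad A_2=(x_5,x_6),\quad A_3=(14.5,\,29-x_6),\quad A_4=(29-x_4,\,29-x_3),\\
C_0=(-x_1,x_1),\quad C_1=(x_2,x_3),\quad C_2=(x_4,x_5),\quad C_{-1}=-C_1,\quad C_{-2}=-C_2.
\end{gather*}
Let $A=\bigcup A_i$ and $C=\bigcup C_i$. Apart from the endpoints of the arcs, the three sets $A$, $-A$, and $C$ partition the circle. These will be our color classes.

A \emph{scheme} is a choice of $x_1,\dots,x_6$ together with five intervals $S_j=[l_j,u_j]$, indexed by $j\in\{6,9,13,-7,-1\}$. We write $S=\bigcup S_j$. We use only the six schemes in Table \ref{TabSchemes}, and Theorem \ref{ThmF} needs only scheme F.

\begin{table}[ht]
\centering\small
\begin{tabular}{c|cccccc}
&$x_1$&$x_2$&$x_3$&$x_4$&$x_5$&$x_6$\\\hline
F&1.95&3.7&5.95&9.042&9.9&10.525\\
I&1.9&3.6&6&9.1&9.6&10.7\\
II&1.837&3.6&6&9.05&9.6&10.826\\
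III&1.75&3.66&6&9.07&9.6&10.6\\
IV&1.9&3.52&6&9&9.95&10.7\\
L&1.95&3.8&7.048&9.1&9.1&10.92
\end{tabular}

\bigskip\footnotesize\setlength{\tabcolsep}{3pt}
\begin{tabular}{c|ccccc}
&$S_6$&$S_9$&$S_{13}$&$S_{-7}$&$S_{-1}$\\\hline
F&$[3.9868,6.0558]$&$[8.7639,9.0082]$&$[12.9949,13.1459]$&$[-7.0902,-6.9968]$&$[-1.0345,-0.9988]$\\
I&$[3.8,6.2]$&$[8.8,9.2]$&$[12.8,13.2]$&$[-7.2,-6.8]$&$[-1.4,-0.5]$\\
II&$[3.675,6.2]$&$[8.99,9.2]$&$[12.8,13.2]$&$[-7.2,-6.8]$&$[-1.75,-0.8]$\\
III&$[3.9,6.2]$&$[8.9,9.4]$&$[12.75,13.1]$&$[-7.32,-6.8]$&$[-1.2,-0.8]$\\
IV&$[3.99,6.02]$&$[8.94,9.01]$&$[12.99,13.04]$&$[-7.02,-6.42]$&$[-1.01,-0.77]$\\
L&$[3.9,6.35]$&$[8.998,9.05]$&$[12.96,13.9]$&$[-7.56,-6.98]$&$[-1.22,-0.99]$
\end{tabular}
\caption{The six schemes. All entries are exact.}\label{TabSchemes}
\end{table}

Fix a scheme and a sequence $(s_n)$ from Lemma \ref{LemRot}. We call the $s_n$ \emph{steps}, and say that they \emph{fit} the scheme if they all lie in $S$. A \emph{walk} is a finite sequence of points of $\R/29\Z$ in which each point is obtained from the previous one by adding a step.

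\begin{lemma}\label{LemColor}
If neither $A$ nor $C$ contains a $k$-term walk, then some 3-coloring of $\N$ has no monochromatic $k$-term $\{g_n:n\ge 0\}$-diffsequence.
\end{lemma}

\begin{proof}
Choose $\theta$ so that none of the points $\beta x+\theta$ with $x\in\N$ is an endpoint of an arc of $A$, $-A$, or $C$. This excludes only countably many $\theta$. Color $x$ according to which of the three sets contains $\beta x+\theta$. A monochromatic diffsequence maps to a walk in one of them. A walk in $-A$ becomes a walk in $A$ when it is negated and reversed.
\end{proof}

We identify each point of $A$ or $C$ with its representative in the real interval defining its arc. Two consecutive terms $y,y'$ of a walk form a \emph{move}, whose \emph{displacement} is the real number $y'-y$.

\begin{lemma}\label{LemMoves}
Suppose the steps fit one of the six schemes. Then every move in $A$ or in $C$ is of one of the following kinds.
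\begin{center}
\begin{tabular}{l|l}
move&displacement lies in\\\hline
within one arc&$S_{-1}$\\
$A_i\to A_{i+1}$ or $C_i\to C_{i+1}$&$S_6$\\
$A_{i+1}\to A_i$ or $C_{i+1}\to C_i$&$S_{-7}$\\
$A_2\to A_4$, $C_i\to C_{i+2}$, or $C_i\to C_{i+3}$&$S_9\cup S_{13}$\\
$A_1\to A_3$&$S_{13}$\\
$A_3\to A_1$&$S_{13}-29$\\
$A_4\to A_1$&$S_9-29$
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
Every arc has length at most $l_6<4$, so a move within an arc has displacement in $S_{-1}$. Up to the symmetry $C_j-C_i=C_{-i}-C_{-j}$, the following table lists all pairs of distinct arcs of $A$ and of $C$. Substituting the values in Table \ref{TabSchemes} shows that in every scheme, each difference set lies in the indicated open interval $W$. In scheme L the arcs $C_{\pm2}$ are empty, and the rows involving them are omitted.
\begin{center}\small
\begin{tabular}{c|c|c|c}
$I,J$&$J-I$ modulo 29&value in scheme F&$W$\\\hline
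$A_1,A_2$&$(x_5-x_2,\ x_6-x_1)$&$(6.2,8.575)$&\\
$A_2,A_3$&$(14.5-x_6,\ 29-x_5-x_6)$&$(3.975,8.575)$&\\
$A_3,A_4$&$(x_6-x_4,\ 14.5-x_3)$&$(1.483,8.55)$&$(-l_{-1},\ l_9)$\\
$C_0,C_1$&$(x_2-x_1,\ x_1+x_3)$&$(1.75,7.9)$&\\
$C_1,C_2$&$(x_4-x_3,\ x_5-x_2)$&$(3.092,6.2)$&\\\hline
$A_2,A_4$&$(29-x_4-x_6,\ 29-x_3-x_5)$&$(9.433,13.15)$&\\
$C_{-1},C_1$&$(2x_2,\ 2x_3)$&$(7.4,11.9)$&$(-l_{-7},\ 29-u_{13})$\\
$C_0,C_2$&$(x_4-x_1,\ x_1+x_5)$&$(7.092,11.85)$&\\
$C_{-1},C_2$&$(x_2+x_4,\ x_3+x_5)$&$(12.742,15.85)$&\\\hline
$A_1,A_3$&$(14.5-x_2,\ 29-x_1-x_6)$&$(10.8,16.525)$&$(10,19)$\\\hline
$A_4,A_1$&$(x_1+x_3,\ x_2+x_4)$&$(7.9,12.742)$&$(-l_{-7},\ l_{13})$\\\hline
$C_2,C_{-2}$&$(29-2x_5,\ 29-2x_4)$&$(9.2,10.916)$&$(u_9,\ l_{13})$
\end{tabular}
\end{center}
Modulo 29, a step $s$ from $I$ to $J$ satisfies $s\in W$, and a step from $J$ to $I$ satisfies $-s\in W$. For the five intervals $W$ in order, the first condition confines $s$ to
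\[
S_6,\qquad S_9\cup S_{13},\qquad S_{13},\qquad S_9,\qquad\emptyset,
\]
and the second confines it to $S_{-7}$, $\emptyset$, $S_{13}$, $\emptyset$, $\emptyset$. This gives the stated list.
\end{proof}

We regard the arcs as the vertices of a directed graph, with an edge for each kind of move in Lemma \ref{LemMoves}. The \emph{weight} $w(I,J)$ of an edge is the largest displacement that the lemma allows for it.

\begin{lemma}\label{LemEleven}
If the steps fit scheme F, then every walk in $A$ or in $C$ has at most 11 terms.
\end{lemma}

\begin{proof}
The arcs $C_{\pm2}$ have length $0.858$, which is too short for an internal move. Since $C_2-C_1=(3.092,6.2)$ misses $-S_{-7}$, there is no move $C_2\to C_1$ or $C_{-1}\to C_{-2}$. Hence only the first term of a walk in $C$ can lie in $C_{-2}$, and only the last can lie in $C_2$. It suffices to show that there is no 12-term walk in $A$ and no 10-term walk in $C_{-1}\cup C_0\cup C_1$.

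For such walks we compute a number $U_k(J)$ such that the $k$-th term, if it lies in $J$, is less than $U_k(J)$. We may take $U_1(J)=\sup J$ and
\[
U_{k+1}(J)=\min\Big\{\sup J,\ \max_{I\to J}\big(U_k(I)+w(I,J)\big)\Big\}.
\]
If this is at most $\inf J$, then the $(k+1)$-th term cannot lie in $J$. In that case we replace the value by $-\infty$, shown as a dash. The recursion gives the following exact values.
\begin{center}\small
\begin{tabular}{r|cccc|ccc}
$k$&$A_1$&$A_2$&$A_3$&$A_4$&$C_{-1}$&$C_0$&$C_1$\\\hline
1&3.7&10.525&18.475&23.05&$-3.7$&1.95&5.95\\
2&3.5282&10.525&17.4762&23.05&$-4.6988$&1.95&5.95\\
3&3.5282&10.4794&16.6741&23.05&$-5.0468$&1.357&5.95\\
4&3.4826&--&16.6741&23.05&$-5.6398$&1.009&5.95\\
5&3.0582&--&16.6285&22.7299&--&0.416&5.95\\
6&2.7381&--&16.2041&22.6843&--&$-0.5828$&5.95\\
7&2.6925&--&15.8840&22.2599&--&$-1.0468$&5.473\\
8&2.2681&--&15.8384&21.9398&--&$-1.5238$&5.009\\
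9&--&--&15.4140&21.8942&--&--&4.532\\
10&--&--&14.8974&21.4698&--&--&--\\
11&--&--&--&20.9532&&&\\
12&--&--&--&--&&&\\\hline
$\inf J$&1.95&9.9&14.5&19.958&$-5.95$&$-1.95$&3.7
\end{tabular}
\end{center}
Row 12 on the left and row 10 on the right complete the proof.
\end{proof}

Now apply Lemma \ref{LemRot} with $g_0=g_1=1$, $b_0=5$, and $m=-1$, so that $\varepsilon=\psi$. To five decimal places, $s_0,\dots,s_{13}$ are
\[
\begin{array}{rrrrrrr}
4.38197,&4.38197,&8.76393,&13.14590,&-7.09017,&6.05573,&-1.03444,\\
5.02129,&3.98684,&9.00813,&12.99498,&-6.99689,&5.99808,&-0.99881.
\end{array}
\]
These lie in the set $S$ of scheme F; note that $s_3=13.145898\ldots<u_{13}$. For $n\ge14$ we have $|s_n-b_n|\le|\psi|^{15}<0.001$, and $S$ contains every number within $0.001$ of an entry of $B$. So the steps fit scheme F, and Theorem \ref{ThmF} follows from Lemmas \ref{LemColor} and \ref{LemEleven}. \qed

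\section{Proof of Theorem \ref{ThmGeneral}}\label{SecGeneral}

The lower bound is the argument of Landman and Robertson \cite{LR}. Suppose a 2-coloring had a longest monochromatic $D$-diffsequence, ending at $x$. Then $x+g_1,x+g_2,\dots$ would all have the other color. They form an infinite $D$-diffsequence, a contradiction. Thus $\doa(D)\ge2$.

For the upper bound we make two reductions. If a coloring $\chi$ works for $D$, then $x\mapsto\chi(\lceil x/d\rceil)$ works for the dilate $dD$, so we may assume $\gcd(g_0,g_1)=1$. If $g_1>g_0$, we can put the positive term $g_1-g_0$ at the front of the sequence. This removes no element of $D$ and decreases the sum of the first two terms. After repeating it, we may assume $g_0\ge g_1$.

\begin{lemma}\label{LemFit}
For all coprime $g_0\ge g_1\ge1$, we can choose $b_0$ and $m$ in Lemma \ref{LemRot} so that the steps fit one of the six schemes. Schemes L and IV are needed only for $(g_0,g_1)=(2,1)$ and $(4,1)$, respectively, with the choices in Table \ref{TabPairs}.
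\end{lemma}

\begin{proof}
Put $d=5g_0+g_1$ and $\lambda=g_1+g_0/\phi$. The entries of $B$ and their negatives are the 14 nonzero squares modulo 29, and 2 is a nonsquare. We can therefore arrange that $|m|$ is 0, 1, or 2, according as $d$ is zero, a nonzero square, or a nonsquare modulo 29. If $|m|/\lambda\le1/5$, then the steps fit scheme I.

This leaves the pairs where $d$ is a nonzero square and $\lambda<5$, and those where $d$ is a nonsquare and $\lambda<10$. The inequality $\lambda<10$ forces $g_1\le5$, with $g_0\le14,12,11,9,8$ for $g_1=1,2,3,4,5$, respectively. Of these 31 coprime pairs, exactly the 18 in Table \ref{TabPairs} remain.

\begin{table}[ht]
\centering\small
\begin{tabular}{c|rrr|rrr|c}
$(g_0,g_1)$&$b_0$&$m$&$\varepsilon$&$s_0$&$s_1$&$s_2$&scheme\\\hline
$(1,1)$&5&$-1$&$-0.618$&4.382&4.382&8.764&F\\
$(2,1)$&13&2&0.894&13.894&$-7.553$&6.342&L\\
$(4,1)$&$-7$&2&0.576&$-6.424$&5.644&$-0.780$&IV\\\hline
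$(6,1)$&$-1$&2&0.425&$-0.575$&4.737&4.162&I\\
$(8,1)$&5&$-2$&$-0.336$&4.664&4.208&8.871&I\\
$(9,1)$&5&2&0.305&5.305&3.812&9.116&I\\
$(11,1)$&$-1$&$-2$&$-0.256$&$-1.256$&5.159&3.902&I\\
$(5,2)$&$-1$&$-2$&$-0.393$&$-1.393$&5.243&3.850&I\\
$(9,2)$&5&$-3$&$-0.397$&4.603&4.245&8.848&I\\
$(8,3)$&4&2&0.252&4.252&8.844&13.096&I\\
$(7,4)$&6&$-2$&$-0.240$&5.760&$-0.852$&4.908&I\\
$(7,5)$&5&3&0.322&5.322&3.801&9.123&I\\\hline
$(5,1)$&$-1$&$-3$&$-0.733$&$-1.733$&5.453&3.720&II\\
$(3,2)$&5&2&0.519&5.519&3.679&9.198&II\\\hline
$(3,1)$&9&1&0.350&9.350&12.783&$-6.866$&III\\
$(12,1)$&9&2&0.238&9.238&12.853&$-6.909$&III\\
$(13,1)$&$-7$&$-2$&$-0.221$&$-7.221$&6.137&$-1.085$&III\\
$(7,2)$&$-7$&$-2$&$-0.316$&$-7.316$&6.195&$-1.121$&III
\end{tabular}
\caption{The remaining pairs. Decimals are rounded.}\label{TabPairs}
\end{table}

The pair $(1,1)$ was treated in Section \ref{SecF}. In every other row, $s_0,s_1,s_2$ lie in $S$, so let $n\ge3$. In the rows for schemes I and III, $|s_n-b_n|$ is less than $0.2$ and $0.1$, respectively, which suffices. In the rows for scheme II it is less than $0.2$, so only the bound $l_9=8.99$ needs attention. The smallest steps with $b_n=9$ are $s_{10}\approx8.994$ for $(5,1)$ and $s_9\approx8.993$ for $(3,2)$.

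For $(2,1)$, the steps $s_3,\dots,s_{14}$ are approximately
\[
\begin{array}{rrrrrr}
-1.2111,&5.1305,&3.9193,&9.0498,&12.9692,&-6.9810,\\
5.9882,&-0.9927,&4.9955,&4.0028,&8.9983,&13.0011,
\end{array}
\]
and for $(4,1)$ they are approximately
\[
\begin{array}{rrrrrr}
4.8640,&4.0840,&8.9481,&13.0321,&-7.0198,&6.0123,\\
-1.0076,&5.0047,&3.9971,&9.0018,&12.9989,&-6.9993.
\end{array}
\]
These lie in the respective sets $S$. So do all later steps, since they satisfy $|s_n-b_n|<0.001$.
\end{proof}

\begin{lemma}\label{LemBounded}
With the choices in Lemma \ref{LemFit}, the number of terms of a walk in $A$ or in $C$ is bounded by a constant depending only on the scheme.
\end{lemma}

\begin{proof}
Suppose every directed cycle in some subgraph of the graph of arcs has negative weight. A walk using only the edges of this subgraph traces out a path of at most four edges together with a number of cycles. Its total displacement exceeds $-29$ and is at most its total weight. Hence the number of cycles is bounded, and so is the length of the walk.

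Loops have weight $u_{-1}<0$. In $C$, an edge can lower the index only by one. Every other cycle there thus consists of one edge $C_i\to C_{i+j}$ and $j$ edges back, where $1\le j\le3$. Its weight is $u_6+u_{-7}$ if $j=1$ and $u_{13}+ju_{-7}$ otherwise. This is negative except when $j=2$ in scheme IV. In that scheme $C_{i+2}-C_i\subseteq(7,12)$, so we may lower the weight of $C_i\to C_{i+2}$ to 12, and $12+2u_{-7}<0$. This settles $C$.

The cycles in $A$ other than loops, written as sequences of indices, are as follows.
\begin{center}
\begin{tabular}{c|l||c|l}
cycles&weight&cycles&weight\\\hline
12, 23, 34&$u_6+u_{-7}$&132, 243&$u_{13}+2u_{-7}$\\
13&$2u_{13}-29$&124, 134&$u_6+u_9+u_{13}-29$\\
123&$2u_6+u_{13}-29$&1234&$3u_6+u_9-29$\\
1243&$u_6+u_{-7}+2u_{13}-29$&1324&$u_9+u_{-7}+2u_{13}-29$
\end{tabular}
\end{center}
All these weights are negative in schemes F, I, II, and III. In each of the other two schemes, we find an edge that lies on every remaining cycle of nonnegative weight and that a walk can use at most once. Cutting the walk at that move leaves at most two pieces, each of bounded length.

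\smallskip
\emph{Scheme L.} The arcs are $A_1=(1.95,3.8)$, $A_2=(9.1,10.92)$, $A_3=(14.5,18.08)$, and $A_4=(19.9,21.952)$. The cycles of nonnegative weight are 124, 134, and 1324, and all contain $A_4\to A_1$. A move along this edge ends in $P_1$, where
\[
P_1=(1.95,2.002),\quad P_2=(14.5,15.01),\quad P_3=(15.84,15.897),\quad P_4=(19.9,21.9).
\]
Apart from $s_0=13.8944\ldots$, every step in $S_{13}$ is less than $13.002$. Apart from $s_2=6.3416\ldots$, every step in $S_6$ is less than $6.001$. Also, $P_3+s_2$ misses $A_4$. By Lemma \ref{LemMoves}, a move in $A$ starting in $P_1$, $P_2$, $P_3$, or $P_4$ must therefore end in
\[
P_2\cup P_3,\qquad P_4,\qquad P_2\cup P_4,\qquad P_2\cup P_4,
\]
respectively. In particular, $P_4$ has no move to $A_1$, because $21.9+u_9-29=1.95$. So the walk stays in $\bigcup P_i$ and never uses $A_4\to A_1$ again.

\smallskip
\emph{Scheme IV.} The arcs are $A_1=(1.9,3.52)$, $A_2=(9.95,10.7)$, $A_3=(14.5,18.3)$, and $A_4=(20,23)$. Only the cycles 132 and 243 have nonnegative weight. Apart from $s_0=-6.4239\ldots$, every step in $S_{-7}$ is less than $-6.999$. Since $A_2+s_0$ misses $A_1$, we may lower the weight of $A_2\to A_1$ to $-6.999$, which makes the cycle 132 negative.

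The cycle 243 contains $A_2\to A_4$. As $A_4-A_2=(9.3,13.05)$, a move along this edge uses a step in $S_{13}$. It therefore ends in $Q_6$, where
\begin{align*}
Q_1&=(1.9,3.17),&Q_2&=(10.08,10.16),&Q_3&=(14.5,16.21),\\
Q_4&=(16.51,16.58),&Q_5&=(20,22.61),&Q_6&=(22.94,23).
\end{align*}
We apply Lemma \ref{LemMoves} again, treating $s_0$ separately. A move in $A$ starting in $Q_1,\dots,Q_6$ must end in
\[
Q_1\cup Q_3,\quad Q_1\cup Q_3,\quad Q_3\cup Q_5,\quad Q_2\cup Q_3\cup Q_5,\quad Q_1\cup Q_3\cup Q_5,\quad Q_1\cup Q_3\cup Q_4\cup Q_5,
\]
respectively. The walk stays in $\bigcup Q_i$ and never returns to $Q_6$, so it never uses $A_2\to A_4$ again.
\end{proof}

Since there are only six schemes, Lemmas \ref{LemColor}, \ref{LemFit}, and \ref{LemBounded} give a single constant $K$ that works for all $D$. Hence $\doa(D)=2$. \qed

\section{Proof of Theorem \ref{ThmFour}}

As in \cite{W25,Quester}, we use parity to dispose of the odd Fibonacci numbers. For the even ones we use the half-circle colorings of Clifton \cite{Clifton} and Quester \cite{Quester}. The improvement comes from the choice of rotation, $\alpha=(2\sqrt5-3)/8$.

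The even elements of $F$ are $e_1,e_2,\dots$, where $e_0=0$, $e_1=2$, and $e_{k+2}=4e_{k+1}+e_k$. Define $(a_k)$ by the same recurrence with $a_0=2$ and $a_1=1$. The powers of $\psi^3=2-\sqrt5$ also satisfy this recurrence, so checking $k=0,1$ gives
\[
\alpha e_k=\frac{a_k}{4}-\frac{\psi^{3k}}{2}\qquad(k\ge0).
\]
Modulo 4, $a_k$ is 2 for even $k$ and 1 for odd $k$. For $k\ge1$, the fractional part $\{\alpha e_k\}$ is therefore $\frac12-\frac12|\psi|^{3k}$ or $\frac14+\frac12|\psi|^{3k}$, respectively. In both cases it lies in $(\frac14,\frac12)$.

Color $x$ by the pair $(x\bmod2,\ \lfloor2\{\alpha x\}\rfloor)$. If $x$ and $y$ have the same color and $y-x\in F$, then $y-x=e_k$ for some $k\ge1$. The difference $\{\alpha y\}-\{\alpha x\}$ lies in $(-\frac12,\frac12)$ and is congruent to $\alpha e_k$ modulo 1, so it exceeds $\frac14$. Two consecutive increases of this size cannot occur within an interval of length $\frac12$. \qed

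\section{Discussion}

The arcs in Section \ref{SecF} were obtained from the coloring of $\Z_{232}$ in \cite{W26}. After three very short blocks are absorbed into their neighbors, that coloring has 13 blocks, and it is close to being symmetric under a reflection that exchanges two colors. Imposing the symmetry leaves the six parameters $x_1,\dots,x_6$. Working with real endpoints and the true steps, instead of rounding them, gives enough room to shorten the walks for $F$ and to absorb the larger errors $\varepsilon\psi^n$ that arise for $L$.

We have not tried to optimize $K$. If $\gcd(g_0,g_1)=1$ and $g_1+g_0/\phi\ge2000$, then the proof of Lemma \ref{LemFit} gives $|\varepsilon|\le0.001$. The steps then fit scheme F, so 12-term diffsequences can be avoided for all such sequences.

Wesley's question about the exact threshold for three colors remains open. Every 3-coloring contains a monochromatic 5-term $F$-diffsequence \cite{Ardal}, so the smallest avoidable number of terms lies between 6 and 12. Several inequalities in the proof of Lemma \ref{LemEleven} hold with a margin below $0.01$, and we expect that a further improvement will need a coloring of a different shape.

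\begin{thebibliography}{9}

\bibitem{Ardal}
H.~Ardal, D.~S. Gunderson, V.~Jungi\'c, B.~M. Landman, and K.~Williamson.
Ramsey results involving the Fibonacci numbers.
\emph{Fibonacci Quart.}, 46/47(1):10--17, 2008/09.

\bibitem{Clifton}
A.~Clifton.
New bounds on diffsequences.
\emph{Discrete Math.}, 347(5):Paper No.\ 113929, 2024.

\bibitem{LR}
B.~M. Landman and A.~Robertson.
Avoiding monochromatic sequences with special gaps.
\emph{SIAM J. Discrete Math.}, 21(3):794--801, 2007.

\bibitem{Quester}
O.~Quester.
On some properties of accessible sets.
\emph{Integers}, 25:\#A64, 2025.

\bibitem{W25}
W.~J. Wesley.
Improved Ramsey-type theorems for Fibonacci numbers and other sequences.
\emph{Integers}, 25:\#A29, 2025.

\bibitem{W26}
W.~J. Wesley.
The Fibonacci numbers are not 3-accessible.
arXiv preprint, September 2026.

\end{thebibliography}

\end{document}
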